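\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\renewcommand{\k}{\mathsf k}
\renewcommand{\SS}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\mmod}{\mathrm{{-}mod}}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cone}{Cone}

\title[Thick subcategories via inverse matrices]
{Thick subcategories on some zero-dimensional schemes via inverse matrices}
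\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R_N=\k[y_1,\ldots,y_N]/(y_1,\ldots,y_N)^2$ with $N\ge 2$. Elagin and Lunts proved that the lattice of finitely generated thick subcategories in $D^b(R_N\mmod)$ is very unlike that of a complete intersection; in particular, it contains an infinite descending binary tree. We give a short elementary proof. The key step, that certain subcategories have zero intersection, is reduced to the uniqueness of the inverse of a matrix. We also prove directly their results on localizations of free algebras.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns thick subcategories in $D^b(R\mmod)$ for a commutative Artinian local ring $R$. By the theorem of Hopkins and Neeman \cite{Ne}, the only ones inside $\Perf R$ are $0$ and $\Perf R$. When $R$ is a complete intersection over a field, Carlson and Iyengar \cite{CI} classified all of them by supports in a Noetherian space. In that case the nonzero finitely generated ones satisfy the descending chain condition, and each of them contains $\Perf R$.

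Elagin and Lunts \cite{EL} discovered that both properties fail for the algebras
$$R_N:=\k[y_1,\ldots,y_N]/(y_1,\ldots,y_N)^2,\qquad N\ge 2,$$
over any field $\k$. Write $\LL(R_N)$ for the set of nonzero finitely generated thick subcategories in $D^b(R_N\mmod)$, ordered by inclusion. Our goal is a simple proof of their two main theorems.

\begin{theoremintro}[{\cite[Th. 1]{EL}}; see Section~\ref{section_lattice}]
\label{theorem_lattice}
For every field $\k$ and every $N\ge 2$:
\begin{enumerate}
\item $\LL(R_N)$ contains an infinite strictly descending chain;
\item $\LL(R_N)$ has no least element; $\Perf R_N$ is a minimal element, and nothing lies strictly between $\Perf R_N$ and $D^b(R_N\mmod)$;
\item for some minimal $T_1,T_2\in\LL(R_N)$, infinitely many elements of $\LL(R_N)$ are contained in $\langle T_1,T_2\rangle$.
\end{enumerate}
\end{theoremintro}

\begin{theoremintro}[{\cite[Th. 2 and Def. 5.7]{EL}}; see Section~\ref{section_lattice}]
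\label{theorem_tree}
For every field $\k$ and every $N\ge 2$ there are categories $T_\e\in\LL(R_N)$, indexed by the finite sequences $\e$ of signs $+,-$, such that
\begin{itemize}
\item $T_\e\subset T_\delta$ exactly when $\e$ begins with $\delta$;
\item $T_\e\cap T_\delta=0$ when neither sequence begins with the other.
\end{itemize}
\end{theoremintro}

The proof in \cite{EL} passes, by Koszul duality and formality, to dg modules over the free algebra $A=\k\{x_1,\ldots,x_N\}$. It then uses that $A$ is hereditary to describe every object of the relevant subcategories by a filtration with cyclic quotients. A later construction of binary trees by the same authors \cite[Prop. 3.13]{EL2}, for nilpotent representations of quivers, also rests on formality, heredity and filtrations.

We need none of these tools, and we never describe the objects of our subcategories. Instead, we attach to a complex $M$ a matrix $G$ over $A$, which records the differential and the action of the $y_j$. To a set $\XX$ of words in the $x_j$ we attach a thick subcategory $T_\XX$. If $M\in T_\XX$, then $G$ becomes invertible once the words from $\XX$ are inverted. Now suppose that $M\in T_\XX\cap T_\YY$, where $\XX$ and $\YY$ are disjoint and their words do not overlap. Then $G^{-1}$ can be written using only the inverses of words from $\XX$, and also using only those from $\YY$. Hence it uses neither. So $G$ is invertible over $A$, and setting $x_j=0$ shows that $M$ is acyclic. This gives Theorem~\ref{theorem_tree}. What remains of Theorem~\ref{theorem_lattice} follows by looking at the module $R_N$ and its dual. Apart from generalities on derived categories, the only fact we take for granted is the existence of minimal free resolutions.

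Several ingredients are borrowed. The objects $M_w$ (in Koszul dual form), the notion of a good set, and the plan of growing the tree by substituting words into words come from \cite{EL}. The functors in Section~\ref{section_matrices} imitate the Bernstein--Gelfand--Gelfand construction \cite{BGG} and Carlson's rank varieties \cite{Ca}. Lemma~\ref{lemma_normal} is an instance of Newman's diamond lemma \cite{New}, and we claim no novelty for it: normal forms for free monoids with some words inverted are studied by Bergman \cite{Be}. Normal forms are also used to compare two localizations of an algebra in \cite[\S 4.5]{Ra}. Our contribution is the argument of the previous paragraph.

The last section is independent of the others. It gives short proofs of the two remaining results announced in the introduction of \cite{EL}, which concern universal localizations of $A$. In particular, we find the homogeneous elements that become invertible without using triangulated categories. Whether this can be done is left open in \cite[Section 7]{EL}.

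\subsection{Conventions and notation}

We write $R=R_N$, $\m=(y_1,\ldots,y_N)\subset R$ and $D=D^b(R\mmod)$, where $R\mmod$ is the category of finitely generated $R$-modules. Unadorned tensor products are over $\k$. \emph{Thick} means strictly full, triangulated and closed under direct summands. The thick closure is denoted by $\langle-\rangle$, so that $\Perf R=\langle R\rangle$ and $D=\langle\k\rangle$. By the octahedral axiom, composable morphisms satisfy
\begin{equation}
\label{eq_oct}
\Cone(g\circ f)\in\langle \Cone f,\Cone g\rangle.
\end{equation}
A rectangular matrix over a ring is \emph{invertible} if it has a two-sided inverse; such an inverse is unique. The length of a word $w$ is denoted by $|w|$.

\section{Complexes and matrices}
\label{section_matrices}

Call a complex $M$ of $R$-modules \emph{minimal} if $dM\subset\m M$.

\begin{lemma}
\label{lemma_minimal}
Every object of $D$ is isomorphic to a minimal complex
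$$0\to\k^r\to P^{a+1}\to\ldots\to P^b\to 0$$
with all $P^i$ free of finite rank. For a perfect object one can take $r=0$.
\end{lemma}
\begin{proof}
Let $P$ be the minimal free resolution; it is bounded if the object is perfect. In general, choose $a$ such that $H^i(P)=0$ for $i\le a$. Replace the terms of degree less than $a$ by zero, and replace $P^a$ by $P^a/dP^{a-1}\cong dP^a\subset\m P^{a+1}$. This module is killed by $\m$.
\end{proof}

Let $A=\k\{x_1,\ldots,x_N\}$ be the free algebra and let $V$ be any (ungraded) left $A$-module. Since $\m^2=0$, we have a complex of free $R$-modules
$$C_V=(\ldots\to R\otimes V\to R\otimes V\to R\otimes V\to\ldots)$$
in which every differential is $\sum_j y_j\otimes x_j$. For a bounded complex $M$ put
$$F_V(M):=M\otimes_R C_V.$$
If $M$ is acyclic then so is $F_V(M)$, because it comes from a double complex with exact rows and finitely many columns. Hence $F_V$ is an exact functor from $D$ to the derived category of vector spaces, and its kernel is thick.

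\begin{lemma}
\label{lemma_matrix}
For every $M\in D$ there is a rectangular matrix $G$ over $A$ with the following properties.
\begin{enumerate}
\item For any algebra $B\supset A$, one has $F_B(M)=0$ if and only if $G$ is invertible over~$B$.
\item If $G$ is invertible over $A$, then $M=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $M=\bigoplus_i M^i$ is bounded and minimal. Every term of $F_V(M)$ is $M\otimes V$, and every differential is the map
$$\partial(m\otimes v)=dm\otimes v+(-1)^i\sum_j y_jm\otimes x_jv,\qquad m\in M^i.$$
By minimality and $\m^2=0$, the map $\partial$ takes values in $\m M\otimes V$ and vanishes on $\m M\otimes V$. Therefore $F_V(M)$ is acyclic if and only if the induced map
$$(M/\m M)\otimes V\to \m M\otimes V$$
is bijective. In bases of $M/\m M$ and $\m M$, this map is left multiplication by a matrix $G=G_0+\sum_j G_jx_j$, where the $G_j$ are scalar matrices independent of $V$.

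Taking $V=B$ gives (1). If $G$ is invertible over $A$, then $F_V(M)$ is acyclic for all~$V$. For $V=\k$ with all $x_j$ acting by zero we have $\partial=d$, and (2) follows.
\end{proof}

\section{Objects of the form $M_w$}
\label{section_Mw}

Let $\xi_j\colon\k\to\k[1]$ be the class of the extension
\begin{equation}
\label{eq_ext}
0\to\k\xra{y_j} R/(y_i\mid i\ne j)\to\k\to 0.
\end{equation}
For a nonempty word $w=x_{j_1}\ldots x_{j_n}$ and for a set $\XX$ of such words put
$$\xi_w:=\xi_{j_1}[n-1]\circ\ldots\circ\xi_{j_n}\colon\k\to\k[n],\qquad
M_w:=\Cone\xi_w,\qquad T_\XX:=\langle M_w\rangle_{w\in\XX}.$$
We have $M_w\ne 0$ since $\k\not\cong\k[n]$. By \eqref{eq_oct},
\begin{equation}
\label{eq_product}
M_{uv}\in\langle M_u,M_v\rangle.
\end{equation}

\begin{lemma}
\label{lemma_kill}
If all words from $\XX$ act bijectively on $V$, then $F_V$ vanishes on $T_\XX$.
\end{lemma}
\begin{proof}
The complex $F_V(\k)$ has $V$ in every degree and zero differential. Tensor \eqref{eq_ext} with $C_V$. In the middle complex the differential sends $1\otimes v$ to $y_j\otimes x_jv$, so the connecting homomorphism is $v\mapsto x_jv$. Consequently $F_V(\xi_w)$ acts on cohomology as $\pm w\colon V\to V$ in each degree. For $w\in\XX$ this is bijective, so $M_w$ belongs to the thick subcategory $\ker F_V$.
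\end{proof}

\subsection{Good sets of words}

\begin{definition}[Compare {\cite[Def. 4.10]{EL}}]
\label{def_good}
A set $\XX$ of nonempty words is \emph{good} if a nonempty word $s$ can be a prefix of $u\in\XX$ and a suffix of $v\in\XX$ only when $s=u=v$.
\end{definition}

Let $\Pi_\XX$ be the monoid generated by $x_1,\ldots,x_N$ and new letters $t_w$, $w\in\XX$, with the relations $wt_w=t_ww=1$. Call the words $wt_w$ and $t_ww$ \emph{relators}. A word in the enlarged alphabet is \emph{reduced} if no relator occurs in it as a segment.

\begin{lemma}
\label{lemma_normal}
If $\XX$ is good, then each element of $\Pi_\XX$ is represented by exactly one reduced word.
\end{lemma}
\begin{proof}
Suppose that two different occurrences of relators in a word overlap. Each of them has exactly one $t$-letter, at one of its ends. If they share this letter, their union is $wt_ww$. Otherwise the overlap lies strictly between the two $t$-letters. Then the left relator is $t_vv$, the right one is $ut_u$, and the overlap is a suffix of $v$ and a prefix of $u$. As $\XX$ is good, the union is $t_uut_u$. In both cases, deleting either relator produces the same word. Deletions of non-overlapping relators commute.

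Thus any two words obtained from a word $z$ by one deletion either coincide or can be made equal by one more deletion in each. By induction on $|z|$, all maximal sequences of deletions starting at $z$ end at the same reduced word. This reduced word does not change when a relator is deleted from $z$ or inserted into $z$, so it depends only on the class of $z$ in $\Pi_\XX$.
\end{proof}

\subsection{Good sets and intersections}

Here is the key step.

\begin{prop}
\label{prop_zero}
If $\XX\cap\YY=\emptyset$ and $\XX\cup\YY$ is good, then $T_\XX\cap T_\YY=0$.
\end{prop}
\begin{proof}
By Lemma~\ref{lemma_normal}, the reduced words form a basis of the monoid algebra $B=\k[\Pi_{\XX\cup\YY}]$. Let $B_\XX$ be the span of the reduced words in the letters $x_j$ and $t_w$, $w\in\XX$. It is a subalgebra, since deletions create no new letters. Define $B_\YY$ in the same way. Comparing bases, we get
$$B_\XX\cap B_\YY=A.$$

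Let $M\in T_\XX\cap T_\YY$ and let $G$ be its matrix from Lemma~\ref{lemma_matrix}. By Lemma~\ref{lemma_kill} we have $F_{B_\XX}(M)=0$ and $F_{B_\YY}(M)=0$. So $G$ has an inverse over $B_\XX$ and an inverse over $B_\YY$. Both are inverses of $G$ over $B$, hence they are equal and their entries lie in $A$. Therefore $M=0$.
\end{proof}

\section{The lattice of thick subcategories}
\label{section_lattice}

\subsection{The binary tree}

By a \emph{good pair} we mean a good set of two different words of equal length, taken in some order. The next lemma is a variant of \cite[Lemma 5.5]{EL}.

\begin{lemma}
\label{lemma_four}
If $(a,b)$ is a good pair, then
$$w_i:=a^i(ab)^{5-i}b^i,\qquad i=1,2,3,4,$$
are four different words of equal length, and they form a good set.
\end{lemma}
\begin{proof}
Each $w_i$ consists of five blocks $a$ and five blocks $b$, and starts with exactly $i+1$ blocks $a$. So the words are different and have equal length.

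Let $s$ be a nonempty prefix of $w_i$ which is a suffix of $w_j$, and let $r$ be the remainder of $|s|$ modulo $|a|$. The last $r$ letters of $s$ form a proper prefix of $a$ or $b$, and also a suffix of $b$. Since $\{a,b\}$ is good, $r=0$. Thus $s$ consists of whole blocks. A proper nonempty initial sequence of blocks of any of our words has more $a$'s than $b$'s, and therefore no final sequence does. Hence $s=w_i$, and then $s=w_j$ by comparing lengths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_tree}]
Attach the good pair $(x_1,x_2)$ to the empty sequence. If $(a,b)$ is attached to $\e$, attach the good pairs $(w_1,w_2)$ and $(w_3,w_4)$ from Lemma~\ref{lemma_four} to $\e+$ and $\e-$. Put $T_\e:=\langle M_a,M_b\rangle\ne 0$. By \eqref{eq_product} and Proposition~\ref{prop_zero},
$$T_{\e+},T_{\e-}\subset T_\e,\qquad T_{\e+}\cap T_{\e-}=0.$$
So $T_\e\subset T_\delta$ if $\e$ begins with $\delta$. If neither sequence begins with the other, then looking at the first place where they differ gives $T_\e\cap T_\delta=0$, and in particular $T_\e\not\subset T_\delta$. In the remaining case $\delta$ begins with $\e\pm$. Then $T_\e\not\subset T_\delta$ because already $T_{\e\mp}\not\subset T_\delta$.
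\end{proof}

\subsection{Minimal subcategories}

The first part of the next lemma is a special case of the Hopkins--Neeman theorem. For our ring it has a quick proof.

\begin{lemma}
\label{lemma_perf}
Let $T\subset D$ be a thick subcategory.
\begin{enumerate}
\item If $0\ne T\subset\Perf R$, then $T=\Perf R$.
\item If $T\varsupsetneq\Perf R$, then $T=D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Among the nonzero bounded minimal complexes of free modules lying in $T$, choose $P$ of the least total rank $n$. Let $P^a$ and $P^b$ be its first and last nonzero terms. Splitting a copy of $R$ off $P^b$ or off $P^a$, we get termwise split exact sequences
$$0\to R\to P[b]\to Q\to 0,\qquad 0\to K\to P[a]\to R\to 0,$$
where $Q$ and $K$ are minimal complexes of free modules of total rank $n-1$. The connecting morphisms $f\colon Q\to R[1]$ and $g\colon R\to K[1]$ are chain maps given by components of the differential of $P$. Their entries lie in $\m$, so $g[1]\circ f=0$. Their cones are shifts of $P$, so \eqref{eq_oct} gives $Q[1]\oplus K[2]\in T$. By the choice of $P$ we get $n=1$, that is, $R\in T$.

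(2) Write a non-perfect object of $T$ as in Lemma~\ref{lemma_minimal}; then $r>0$. The free terms form a perfect subcomplex, and the quotient is a shift of $\k^r$. Hence $\k\in T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_lattice}]
Any branch of the tree gives (1). By Lemma~\ref{lemma_perf}, the category $T_1:=\Perf R$ is minimal and nothing lies strictly between $T_1$ and $D$. The duality $(-)^\vee=\Hom_\k(-,\k)$ is an exact anti-equivalence of $D$, so $T_2:=\langle R^\vee\rangle$ is also minimal.

The module $R^\vee$ has dimension $N+1$. It is minimally generated by $N$ elements, because the socle of $R$ is $\m$. So there is an exact sequence
$$0\to\k^{N^2-1}\to R^N\to R^\vee\to 0.$$
Since $N\ge 2$, it shows that $\k\in\langle T_1,T_2\rangle$. Thus $\langle T_1,T_2\rangle=D$, and (3) follows from (1). Finally, $\k$ is not perfect, as its syzygy is $\k^N$. Hence $T_1\ne T_2$, and there is no least element. This completes (2).
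\end{proof}

\begin{remark}
In \cite{EL}, part (3) is witnessed by another pair, namely $\langle M_{x_1}\rangle$ and $\langle M_{x_2}\rangle$. With our choice of $T_1,T_2$ the minimality of these two categories is not needed, and we do not reprove it.
\end{remark}

\section{Localizations of a free algebra}
\label{section_localization}

We turn to Theorems 3 and 4 of \cite{EL}. From now on $A$ is graded by $\deg x_j=1$, modules are graded right modules, and $A^*$ is the set of nonzero homogeneous elements. Let $\SS$ be a family of degree preserving maps between finitely generated free graded $A$-modules. Then $A\to A[\SS^{-1}]$ denotes the universal homomorphism of graded rings under which all maps from $\SS$ become isomorphisms. Elements of $A^*$ are regarded as maps between free modules of rank one.

\subsection{Localizations and generation}

View $A$ as a dg algebra with zero differential, and let $\Perf A$ be the thick closure of $A$ in its derived category. In \cite{EL} the next statement is deduced from an equivalence of derived categories, see also \cite{NR} and \cite{CY}. We use the same ring $E$ as those authors do, but observe that there is no need to compute it.

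\begin{theorem}[{\cite[Th. 3]{EL}}]
\label{theorem_generation}
Let $T=\langle\Cone g\rangle_{g\in\SS}\subset\Perf A$, and let $h$ be a degree preserving map of finitely generated free graded modules. Then $\Cone h\in T$ if and only if $h$ is invertible over $A[\SS^{-1}]$.
\end{theorem}
\begin{proof}
The kernel of $-\otimes^L_AA[\SS^{-1}]$ is thick, and it contains $\Cone h$ exactly when $h$ is invertible over $A[\SS^{-1}]$. In particular it contains $T$, which proves ``only if''.

Let $q\colon\Perf A\to(\Perf A)/T$ be the Verdier quotient. It induces a homomorphism of graded rings $A\to E:=\bigoplus_i\Hom(qA,qA[i])$, and the functor $\bigoplus_i\Hom(qA,q(-)[i])$ takes $h$ to $h\otimes_AE$. Since $qA$ generates the quotient, $h$ is invertible over $E$ if and only if $q(\Cone h)=0$, that is, $\Cone h\in T$. Applied to the maps from $\SS$, this shows that $A\to E$ factors through $A[\SS^{-1}]$. Applied to $h$, it then proves ``if''.
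\end{proof}

\subsection{Invertible elements}

Following \cite{EL}, call a set $\XX\subset A^*$ of elements of positive degree \emph{good} if equalities $u=sb$, $v=cs$ with $u,v\in\XX$, $b,c,s\in A^*$ and $\deg s>0$ force $u=v$ and $b,c\in\k^*$. We will use that in any ring
\begin{equation}
\label{eq_three}
\text{if $cs$ and $sb$ are invertible, then so are $s$, $b$ and $c$.}
\end{equation}
Indeed, $s$ then has both a left and a right inverse.

\begin{lemma}
\label{lemma_overlap}
Let $u,v,z\in A^*$ satisfy $zu\in vA$ and $z\notin vA$. Then $v=zs$ and $u=sb$ for some $s,b\in A^*$ with $\deg s>0$.
\end{lemma}
\begin{proof}
We recall a standard fact: if $ab=cd$ in $A^*$ and $n=\deg a\le\deg c$, then $c=ae$ and $b=ed$ for some $e\in A^*$. To see this, identify $A_i$ with $A_1^{\otimes i}$ and apply to the first $n$ tensor factors a linear form taking the value $1$ on $a$. This gives $b=ed$, and cancelling $d$ in $aed=cd$ gives $c=ae$.

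Now write $zu=vb$. By this fact, $\deg v\le\deg z$ would imply $z\in vA$. So $\deg z<\deg v$, and the same fact gives the claim.
\end{proof}

The next lemma is a hands-on graded analogue of Schofield's description of localized modules over hereditary rings \cite[Section 2]{Sc}.

\begin{lemma}
\label{lemma_embed}
Let $\XX\subset A^*$ be good. A module $U$ on which all elements of $\XX$ act injectively embeds into a module on which they all act bijectively.
\end{lemma}
\begin{proof}
Let $w\in\XX$ and let $m\in U\setminus Uw$ be homogeneous. Put
$$U':=(U\oplus eA)/(ew-m)A,$$
where $e$ is a free generator of degree $\deg m-\deg w$. Then $U\subset U'$ since $A$ is a domain, $m\in U'w$, and $U'/U$ is a shift of $A/wA$.

We claim that any $u\in\XX$ acts injectively on $U'$. Suppose that $u$ kills a homogeneous element $m'+ez$ with $m'\in U$, $z\in A$. Then $zu\in wA$. If $z\in wA$, the element lies in $U$ and so is zero. Otherwise Lemma~\ref{lemma_overlap} and goodness give $u=w$ and $z\in\k^*$. Then $m'w+zm=0$, contrary to $m\notin Uw$.

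Injectivity is preserved by unions of chains. So by transfinite iteration we get $U_1\supset U$ on which $\XX$ acts injectively and such that $U\subset U_1w$ for all $w\in\XX$. Repeat this to get $U_1\subset U_2\subset\ldots$ and take the union.
\end{proof}

By the universal property, a module on which $\XX$ acts bijectively is an $A[\XX^{-1}]$-module.

\begin{theorem}[{\cite[Th. 4 and Th. 7.1]{EL}}]
\label{theorem_invert}
Let $\XX\subset A^*$ be any subset.
\begin{enumerate}
\item The map $A\to A[\XX^{-1}]$ is injective; in particular, $A[\XX^{-1}]\ne 0$.
\item There is a good set $\widetilde\XX\subset A^*$ such that the homogeneous elements of $A$ invertible in $A[\XX^{-1}]$ are exactly the products $\lambda w_1\ldots w_n$ with $\lambda\in\k^*$, $w_i\in\widetilde\XX$, $n\ge 0$.
\item If $\XX$ is good, one can take $\widetilde\XX=\XX$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Take the homogeneous elements of positive degree which are not products of two such elements, one from each proportionality class. They form a good set, and together with $\k^*$ they generate the monoid $A^*$. By Lemma~\ref{lemma_embed}, $A$ embeds into a module on which all of $A^*$ acts bijectively. This is an $A[\XX^{-1}]$-module which is faithful over $A$.

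(2) Let $I$ be the set of homogeneous elements of positive degree invertible in $A[\XX^{-1}]$. Let $\widetilde\XX$ consist of the elements of $I$ which are not products of two elements of $I$, one from each proportionality class. This set is good by \eqref{eq_three}, and the rest follows by induction on the degree. (In view of Theorem~\ref{theorem_generation}, this is the construction of \cite[Prop. 4.24]{EL}.)

(3) Let $x\in I$. It kills the nonzero class of $1$ in $A/xA$, so $A/xA$ does not embed into an $A[\XX^{-1}]$-module. By Lemma~\ref{lemma_embed}, some $w\in\XX$ is not injective on $A/xA$. Lemma~\ref{lemma_overlap} then gives
$$x=cs,\qquad w=sb,\qquad\deg s>0.$$
By \eqref{eq_three}, $b$ and $c$ are invertible in $A[\XX^{-1}]$. If $\deg b>0$, the same argument applied to $b$ gives $b=c's'$ and $w'=s'b'$ with $w'\in\XX$ and $\deg s'>0$. But the equalities $w'=s'b'$ and $w=(sc')s'$ contradict goodness. Hence $b\in\k^*$ and $x=b^{-1}cw$. Since $\deg c<\deg x$, we conclude by induction.
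\end{proof}

Together, Theorems~\ref{theorem_generation} and~\ref{theorem_invert} recover the generation criterion of \cite[Th. 4.23 and 4.26]{EL}: for $x\in A^*$, the module $A/xA$ lies in $\langle A/wA\rangle_{w\in\XX}$ exactly when $x$ is a scalar multiple of a product of elements of $\widetilde\XX$.

\begin{thebibliography}{BGG}

\bibitem[Be]{Be} G.\,M.~Bergman, \emph{Adjoining universal inverses to families of elements of free monoids}, arXiv:2510.07617.

\bibitem[BGG]{BGG} I.\,N.~Bernstein, I.\,M.~Gelfand, S.\,I.~Gelfand, \emph{Algebraic bundles over $\mathbb P^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

\bibitem[Ca]{Ca} J.\,F.~Carlson, \emph{The varieties and the cohomology ring of a module}, J. Algebra 85 (1983).

\bibitem[CI]{CI} J.\,F.~Carlson, S.\,B.~Iyengar, \emph{Thick subcategories of the bounded derived category of a finite group}, arXiv:1201.6536.

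\bibitem[CY]{CY} X.-W.~Chen, D.~Yang, \emph{Homotopy categories, Leavitt path algebras, and Gorenstein projective modules}, Int. Math. Res. Not. (2015).

\bibitem[EL]{EL} A.~Elagin, V.\,A.~Lunts, \emph{Derived categories of coherent sheaves on some zero-dimensional schemes}, arXiv:2002.06416.

\bibitem[EL2]{EL2} A.~Elagin, V.\,A.~Lunts, \emph{Thick subcategories on curves}, arXiv:2007.02134.

\bibitem[Ne]{Ne} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology 31 (1992).

\bibitem[NR]{NR} A.~Neeman, A.~Ranicki, \emph{Noncommutative localisation in algebraic $K$-theory I}, Geom. Topol. 8 (2004).

\bibitem[New]{New} M.\,H.\,A.~Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. 43 (1942).

\bibitem[Ra]{Ra} M.~Ramani, \emph{A theory of noncommutative divisors}, arXiv:2611.14936.

\bibitem[Sc]{Sc} A.~Schofield, \emph{Universal localisations of hereditary rings}, arXiv:0708.0257.

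\end{thebibliography}

\end{document}
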